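\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{Tight Pass Bounds for Semi-Streaming Approximate Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
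\maketitle

\begin{abstract}
How many passes over the edges of an undirected $n$-vertex graph are needed to approximate
single-source shortest paths in $\Ot(n)$ space? For constant approximation ratios, Assadi,
Hoppenworth, and Sundaresan proved a lower bound of $\Omega(\log n/\log\log n)$ and an upper
bound equal to its square. We close this gap.
\begin{itemize}
\item For every $\eps>0$, we give a deterministic algorithm that finds a $(1+\eps)$-approximate
shortest path tree in
\[
\Ot(n)\ \text{space}\qquad\text{and}\qquad
O\!\left(\left\lceil\frac1\eps\cdot\frac{\log n}{\log\log n}\right\rceil\right)\ \text{passes}.
\]
The space does not depend on $\eps$. With $\Ot(n^{1+1/k})$ space, the number of passes is
$O(\lceil k/\eps\rceil)$, improving on $O(k^2/\eps)$.
\item Combined with the known lower bound, this determines the pass complexity up to a constant
factor for every approximation ratio $\alpha\ge1+\Omega(1)$ and every
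$k\le\log n/\log\log n$: it is $\Theta(\lceil k/\alpha\rceil)$.
\end{itemize}
A simpler randomized version runs in polynomial time, at the cost of a factor $1/\eps$ in the
space. It also extends to dynamic streams.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm~\cite{FKMSZ04} reads the edges of an $n$-vertex graph in an arbitrary
order, possibly several times, and has $\Ot(n):=O(n\polylog n)$ words of memory. This paper is
about \textbf{single-source shortest paths} in \textbf{undirected}, weighted graphs. In one pass,
spanners give an $O(\log n/\log\log n)$-approximation, and nothing better is
possible~\cite{FKMSZ04,FKMSZ05}. The question of what further passes can achieve was raised
in~\cite{FKMSZ04}.

\paragraph{Upper bounds.}
Spanners with additive error~\cite{EZ04} and then hopsets~\cite{HKN16,EN19} brought the number of
passes for a $(1+\eps)$-approximation down to $n^{o(1)}$ when $\eps$ is constant. Algorithms based
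on convex optimization for transshipment reached $\polylog(n)/\eps^2$ passes~\cite{BFKL21} and
$\polylog(n)/\eps$ passes~\cite{AJJST22}. The best bound so far is due to Assadi, Hoppenworth, and
Sundaresan~\cite{AHS25}, whose algorithm uses $O(k^2/\eps)$ passes and
$O(\eps^{-1}kn^{1+1/k}\log n)$ space. For exact distances, even in directed graphs, recent work
gives $n^{1/3+o(1)}$ passes~\cite{HLMT26}.

\paragraph{Lower bounds.}
Exact distances need $\Omega(\log n/\log\log n)$ passes in semi-streaming space~\cite{GO13}, and
nearly quadratic space if the number of passes is $o(\sqrt{\log n})$~\cite{AR20,CKPSSY21}. The
first of these bounds was extended to all constant approximation ratios in~\cite{AHS25}. More
generally, that paper shows that an $\alpha$-approximation in $\Ot(n^{1+1/k})$ space needs
$\Omega(k/\alpha)$ passes.

\medskip\noindent
For a constant ratio, then, the answer was known to lie between $k$ and $k^2$, where
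$k\approx\log n/\log\log n$ in the semi-streaming regime.

\subsection{Our Contributions}

We show that the lower bound is the correct one.

\begin{result}\label{res:upper}
For every integer $1\le k\le\log n$ and every $\eps>0$, a $(1+\eps)$-approximate shortest path
tree can be computed in $O(\lceil k/\eps\rceil)$ passes by each of the following:
\begin{enumerate}[label=(\roman*)]
\item a randomized polynomial-time algorithm with $O\big((1+1/\eps)\,kn^{1+1/k}\log n\big)$ space;
\item a deterministic algorithm with $\Ot(n^{1+1/k})$ space, independent of $\eps$, for
polynomially bounded weights.
\end{enumerate}
\end{result}

Part (i) saves a factor of $k$ in the passes of~\cite{AHS25} with the same space. For
$k=\lfloor\log n/\log\log n\rfloor$ and $\eps\le1$ it gives
\[
O\!\left(\frac1\eps\cdot n\log^3n\right)\ \text{space}\qquad\text{and}\qquad
O\!\left(\frac1\eps\cdot\frac{\log n}{\log\log n}\right)\ \text{passes}.
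\]
Part (ii) stays within semi-streaming space however small $\eps$ is, but uses exponential local
computation. In Appendix~\ref{app:ext} we extend part (i) to dynamic streams for $\eps\le1$, and
both parts to transshipment.

Result~\ref{res:upper} also applies to large $\eps$. It therefore matches the lower bound
of~\cite{AHS25} along the whole range from constant ratios to ratio $k$.

\begin{result}\label{res:tight}
For every integer $1\le k\le\log n/\log\log n$ and every $\alpha\ge1+\Omega(1)$, the pass
complexity of $\alpha$-approximate single-source shortest paths in $\Ot(n^{1+1/k})$ space is
\[
\Theta\big(\lceil k/\alpha\rceil\big).
\]
In particular, every constant ratio $\alpha>1$ takes $\Theta(\log n/\log\log n)$ semi-streaming
passes.
\end{result}

We do not determine the optimal dependence on $\eps$ as $\eps\to0$. The factor $1/\eps$ cannot be
tight for $\eps\le n^{-1/3-\Omega(1)}$, by~\cite{HLMT26}. Proving it tight for any $\eps=o(1)$
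would give an $\omega(\log n/\log\log n)$ semi-streaming lower bound for exact distances. To our
knowledge, no such bound is known even for directed graphs.

\subsection{Our Techniques}

We keep the outline of~\cite{AHS25}: store a spanner, sample edges by importance, compute
distances in the stored graph, and raise the importance of the edges that violate the triangle
inequality. That outline builds on~\cite{Assadi24} and is related to Clarkson's
reweighting~\cite{Clarkson95} and its streaming form~\cite{AKZ19}.

The main new ingredient is a sampling lemma with an \emph{exponential tail}: the edges that
violate the triangle inequality by a factor of order $j$ carry only an $n^{-j/k}$ fraction of the
importance. It comes from using the cluster hierarchy of a spanner, as in Baswana and
Sen~\cite{BS07}, to reduce the dimension in a union bound. The second new ingredient is a local
version of this lemma, whose error shrinks with the total slack of the edges. This is what
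removes $\eps$ from the space.

\section{Technical Overview}

This section is informal, and later sections do not rely on it. Let $d\approx n^{1/k}$, and
suppose that the graph is unweighted.

\subsection{From $k^2$ Passes to $k$}

Each round of~\cite{AHS25} produces a distance function $\phi$ and multiplies by about $d$ the
importance of every edge $uv$ with $|\phi(u)-\phi(v)|>1$. The total importance stays polynomial,
so an edge is violated in $O(k)$ rounds. The spanner limits each violation to $O(k)$. An edge thus
accumulates a total violation of $O(k^2)$, and averaging this down to $\eps$ takes $k^2/\eps$
rounds.

We instead multiply the importance by $d^{\Omega(j)}$ when the violation has size $j$. The total
violation of an edge is then $O(k)$, provided that the total importance is still polynomial. For
this, large violations must be exponentially rare.

They are, for the following reason. A spanner can be built so that an edge with stretch above $j$
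has both endpoints within distance $O(j)$ of a set of $n/d^j$ centers. Up to an additive $O(j)$,
the values of $\phi$ at these endpoints are determined by its values at the centers. So the
violations of size much larger than $j$ are described by only $n/d^j$ numbers, in place of $n$. A
union bound over these descriptions shows that \emph{the same sample} is $d^j$ times more
effective against such violations.

\subsection{Removing $\eps$ from the Space}

In the argument above, the total importance grows a little in each round. To survive $k/\eps$
rounds, the sample must have size proportional to $1/\eps$. We offset this growth by also lowering
the importance of edges that have slack.

The difficult case is when nearly all of the importance lies on nearly tight edges, so that there
is little slack to spend. In that case, however, two consecutive distance functions have nearly
equal differences along the edges. On an expander, this forces them to agree, up to a shift, at
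nearly all vertices and hence at nearly all centers. The new function then has a short description
given the old one, and the union bound improves by the amount we need. Charging the error to two
consecutive rounds is reminiscent of optimistic online learning~\cite{RS13}.

\section{Preliminaries}

\paragraph{Notation.}
The input is a simple graph $G=(V,E,w)$ with integer weights in $[0,W]$ and a source $s$. A word
has $\Theta(\log(nW))$ bits, $\log$ is to base two, and $n$ is at least a large constant. ``With
high probability'' means with probability $1-n^{-c}$ for a constant $c$ of our choice. We assume
that $G$ is connected; otherwise the spanner below identifies the component of $s$ and we ignore
the rest. We also assume $\eps\ge1/n$, since otherwise Bellman--Ford is exact in $n\le1/\eps$
passes and $O(n)$ space.

Throughout, $d$ is the least power of two larger than $n^{1/k}$. Thus
\[
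2\le d\le2n^{1/k}\qquad\text{and}\qquad d^k>n .
\]
A \textbf{potential} is a function $\phi:V\to\mathbb Z$ with $|\phi|\le nW$. It \textbf{respects}
an edge $uv$ if $|\phi(u)-\phi(v)|\le w(uv)$. Distances from $s$ in a connected spanning subgraph
form a potential that respects all edges of that subgraph. For any function $\phi$ on $V$, the
\textbf{slope} of an edge of positive weight is
\[
\rho_\phi(uv):=|\phi(u)-\phi(v)|/w(uv).
\]
The edges of \textbf{scale} $\omega\in\{1,2,4,\dots\}$ are those with $\omega/2<w(e)\le\omega$. We
write $q(B)=\sum_{e\in B}q(e)$, $x^+=\max(x,0)$, and $x^-=\max(-x,0)$.

\subsection*{Sampling Primitives}

\begin{fact}[\cite{Sauer72,Dudley78}]\label{fact:patterns}
Fix $M$ affine functions $f_1,\dots,f_M$ on $\mathbb R^\ell$. As $y$ ranges over $\mathbb R^\ell$,
the set $\{i:f_i(y)>0\}$ takes at most $\sum_{i\le\ell}\binom Mi\le(M+1)^\ell$ values.
\end{fact}

We use a form of $\eps$-nets~\cite{HW87} in which simpler sets get a stronger guarantee. Consider
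a stream of at most $n^2$ distinct items with non-negative integer importances $q$ of total
$Q\le\poly(n)$. Let $\cB_1,\dots,\cB_n$ be families of sets of items, fixed before the pass, with
$|\cB_\ell|\le n^{C\ell}$ for a constant $C$. A set $F$ of items is an \textbf{$N$-net} if
\[
B\in\cB_\ell\ \text{ and }\ B\cap F=\emptyset\quad\Longrightarrow\quad q(B)\le\ell Q/N .
\]

\begin{lemma}\label{lem:net}
An $N$-net can be computed in one pass in either of two ways.
\begin{enumerate}[label=(\roman*)]
\item With high probability, $O(N\log n)$ independent samples from the distribution $q/Q$ form an
$N$-net. They can be drawn in $O(N\log n)$ space.
\item Suppose that the sets can be enumerated, and membership in them tested, from the data in
memory. Then an $N$-net can be computed deterministically in $O(N\log^4n)$ further space.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $\lceil(C+c+1)N\ln n\rceil$ samples by weighted reservoir sampling. They miss a set
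$B\in\cB_\ell$ with $q(B)>\ell Q/N$ with probability at most $n^{-(C+c+1)\ell}$. A union bound over
$\ell$ and $B$ gives (i). Part (ii) is proved in Appendix~\ref{app:det}.
\end{proof}

\subsection*{Graph Primitives}

The next statement follows from the existence of cut sparsifiers~\cite{BK96} and the
merge-and-reduce method (see~\cite{McGregor14}), with each reduction step done by exhaustive
search. Here $\partial U$ is the set of edges leaving $U$.

\begin{proposition}\label{prop:sparsifier}
Given a stream of edges with integer importances $q$ of total $\poly(n)$, one can compute
deterministically, in one pass and $\Ot(n)$ space, a weighted graph $K$ with
$q(\partial U)\le K(\partial U)\le2q(\partial U)$ for all $U\subseteq V$.
\end{proposition}

\section{The Upper Bound}\label{sec:upper}

This section proves part (i) of Result~\ref{res:upper}.

\begin{theorem}\label{thm:main}
For every integer $1\le k\le\log n$ and every $\eps>0$, there is a randomized polynomial-time
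algorithm for insertion-only streams that, with high probability, outputs a $(1+\eps)$-approximate
shortest path tree rooted at $s$, using
\[
O\big((1+1/\eps)\cdot kn^{1+1/k}\log n\big)\ \text{space}\qquad\text{and}\qquad
\lceil192k/\eps\rceil+2\ \text{passes}.
\]
\end{theorem}

We first build the spanner. We then give the algorithm and its analysis, and finally its streaming
implementation.

\subsection{Graded Spanners}

\begin{definition}\label{def:graded}
A \textbf{graded spanner} with parameter $\nu\ge n$ is a subgraph $H\subseteq G$ together with sets
of centers $A_1,\dots,A_k\subseteq V$. We require that $|A_j|\le\nu/d^j$ and $A_k=\emptyset$, and
that for every edge $e=uv$ of $G$ and every $j\in[k]$,
\[
\dist_H(u,v)\le12j\,w(e)\qquad\text{or}\qquad
\max\{\dist_H(u,A_j),\dist_H(v,A_j)\}\le12j\,w(e).
\]
\end{definition}

Taking $j=k$ shows that $H$ is a $12k$-spanner. So a potential that respects $H$ has slope at most
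$12k$ on every edge of positive weight, and takes equal values at the ends of every edge of weight
zero. For this reason, edges of weight zero will not be given importances.

We start with unweighted graphs. A vertex is \textbf{$j$-large} in a graph if at least $d^j$
vertices lie within $j$ hops of it. Every vertex is $0$-large, and none is $k$-large. The rule in
the next proof is a variant of the greedy clustering of Popova and Tzalik~\cite{PT26}.

\begin{lemma}\label{lem:greedy}
Let $J$ be an unweighted multigraph on at most $n$ vertices, $n'$ of which are not isolated. In
one pass one can deterministically select a subgraph $J'$ with at most $kdn'$ edges such that, for
every edge $uv$ of $J$ and every $j\in[k]$, either $\dist_{J'}(u,v)\le2j-1$ or both $u$ and $v$ are
$j$-large in $J'$.
\end{lemma}
\begin{proof}
When $uv$ arrives, let $i\in[k]$ be the least index for which some endpoint, say $u$, is not
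$i$-large in the current $J'$. Add $uv$ to $J'$ if $\dist_{J'}(u,v)>2i-1$. After this step the
first alternative holds for $j\ge i$ and the second for $j<i$. Both persist as $J'$ grows.

Charge an added edge to the pair $(u,i)$. Just before the addition, the ball of radius $i-1$
around $v$ has at least $d^{i-1}$ vertices and is disjoint from the ball of radius $i$ around $u$.
The addition puts all of these vertices into the latter ball. So $u$ is $i$-large after $d$
charges, and $(u,i)$ is never charged again.
\end{proof}

For weighted graphs we contract light edges, as in~\cite{KS97,JKMV24}, and choose the centers by
the ball packing used for density nets~\cite{CDG06}.

\begin{lemma}\label{lem:graded}
A graded spanner with $\nu=n$ can be computed deterministically in two passes and $O(kdn\log n)$
space.
\end{lemma}
\begin{proof}
In the first pass, compute a minimum spanning tree $M$ in $O(n)$ space. For a scale $\omega$, a
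\emph{blob} is a component of the forest of $M$-edges of weight at most $\omega/n$. Each blob has
diameter at most $\omega$ in $M$. Let $J_\omega$ be the multigraph on the blobs formed by the edges
of scale $\omega$ that join distinct blobs. In the second pass, apply Lemma~\ref{lem:greedy} to all
$J_\omega$ in parallel. Let $H$ consist of $M$ and the selected edges.

\emph{Size.} If a blob is not isolated in $J_\omega$, then by the minimality of $M$ some $M$-edge
of weight in $(\omega/n,\omega]$ leaves it. An $M$-edge lies in this range for at most $\log n+1$
scales. So there are $O(n\log n)$ non-isolated blobs over all scales, and $H$ has $O(kdn\log n)$
edges.

\emph{Centers.} Let $r_j(v)$ be the least radius for which the $H$-ball around $v$ contains at
least $d^j$ vertices. (If $d^j>n$, put $A_j=\emptyset$.) Scan the vertices in non-decreasing order
of $r_j$, and put $v$ in $A_j$ if its ball is disjoint from the balls of the centers already
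chosen. Then $|A_j|\le n/d^j$ and $\dist_H(v,A_j)\le2r_j(v)$ for every $v$.

\emph{Distances.} The ends of an edge of weight zero are at distance zero in $M$. Let $e=uv$ have
scale $\omega$, so that $\omega<2w(e)$. If $u$ and $v$ are in the same blob, then
$\dist_H(u,v)<2w(e)$. Otherwise, observe that a path of $h$ selected edges in $J_\omega$ gives an
$H$-path of length at most $(2h+1)\omega<(4h+2)w(e)$ between any two vertices of its end blobs. By
Lemma~\ref{lem:greedy}, either $\dist_H(u,v)\le8j\,w(e)$ or $r_j(u),r_j(v)\le6j\,w(e)$.
\end{proof}

\subsection{The Algorithm and Its Analysis}

\begin{algo}\label{alg:main}
Approximate shortest paths from $s$ in $G$.
\begin{enumerate}
\item Compute a graded spanner $H$ with parameter $\nu$. Let $R:=\lceil192k/\eps\rceil$,
$N:=d\nu R$, $\Phi_0:=0$, and $T_0:=\emptyset$.
\item For $r=1,\dots,R$:
\begin{enumerate}
\item Give each edge $e$ of positive weight the importance
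\[
q_r(e):=d^{\lceil\ex_{r-1}(e)/48\rceil},\qquad\text{where}\quad
\ex_i(e):=\big(\rho_{\Phi_i}(e)-i\big)^+ .
\]
\item Let $F_r$ consist of $\Theta(N\log n)$ independent samples, drawn in proportion to $q_r$.
\item Compute a shortest path tree $T_r$ of $H\cup F_r\cup T_{r-1}$ rooted at $s$. Let
$\phi_r:=\dist_{T_r}(s,\cdot)$ and $\Phi_r:=\Phi_{r-1}+\phi_r$.
\end{enumerate}
\item Return $T_R$.
\end{enumerate}
\end{algo}

The following lemma is the heart of the analysis. We state it for arbitrary importances because we
use it again in Section~\ref{sec:space}.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $H$ be a graded spanner with parameter $\nu$. There are families $\cB_1,\dots,\cB_n$ of edge
sets, specified by $H$ and its centers, with $|\cB_\ell|\le n^{3\ell}$ and the following property.
If $F$ is an $N$-net for importances $q$ of total $Q$, then every potential $\phi$ that respects
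$H\cup F$ satisfies
\[
q\big(\{e:\rho_\phi(e)>1+48j\}\big)\le\frac{\nu}{N}\cdot\frac{Q}{d^j}
\qquad\text{for all integers }j\ge0 .
\]
\end{lemma}
\begin{proof}
Slopes are at most $12k$, so we may assume $j<k$. Put $A_0:=V$ and $c_0(v):=v$. For $j\ge1$, let
$c_j(v)$ be a vertex of $A_j$ nearest to $v$ in $H$. Let $E_j$ be the set of edges $e$ of positive
weight both of whose ends are within $H$-distance $12j\,w(e)$ of $A_j$. For $y:A_j\to\mathbb Z$
with $|y|\le nW$, define
\[
B_j(y):=\big\{e=uv\in E_j:\ |y(c_j(u))-y(c_j(v))|>(24j+1)\,w(e)\big\}.
\]
This set is determined by which of $2|E|<n^2$ affine functions of $y$ are positive. By
Fact~\ref{fact:patterns}, there are at most $n^{2|A_j|}$ such sets. Let $\cB_\ell$ contain all sets
$B_j(y)$ with $|A_j|=\ell$. Then $|\cB_\ell|\le kn^{2\ell}\le n^{3\ell}$.

Now let $\phi$ respect $H\cup F$, and let $B:=B_j(\phi|_{A_j})$. For $e=uv\in E_j$, replacing $u$
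and $v$ by their centers changes $|\phi(u)-\phi(v)|$ by at most $24j\,w(e)$. This has two
consequences.
\begin{itemize}
\item Every edge of $B$ has slope greater than $1$. Hence $B\cap F=\emptyset$.
\item Every edge $e=uv$ with $\rho_\phi(e)>1+48j$ lies in $B$, provided that it lies in $E_j$. It
does lie in $E_j$: this is trivial for $j=0$, and for $j\ge1$ it follows from
Definition~\ref{def:graded}, since $\dist_H(u,v)\ge|\phi(u)-\phi(v)|>12j\,w(e)$.
\end{itemize}
If $A_j$ is empty, then so is $B$. Otherwise the net property gives
$q(B)\le|A_j|\,Q/N\le\nu Q/(Nd^j)$.
\end{proof}

\begin{claim}\label{clm:excess}
With high probability, the total importance $Q_r$ of round $r$ is less than $n^4$ for all
$r\le R+1$, and $\rho_{\Phi_R}(e)\le R+192k$ for every edge $e$ of positive weight.
\end{claim}
\begin{proof}
Since $R\le n^2$, Lemma~\ref{lem:net}(i) shows that with high probability each $F_r$ is an $N$-net
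for $q_r$. By the triangle inequality,
\[
\ex_r(e)\le\ex_{r-1}(e)+(\rho_{\phi_r}(e)-1)^+ .
\]
So $q_{r+1}(e)\le q_r(e)$ if $\rho_{\phi_r}(e)\le1$, and $q_{r+1}(e)\le d^{j+1}q_r(e)$ if
$1+48j<\rho_{\phi_r}(e)\le1+48(j+1)$. The potential $\phi_r$ respects $H\cup F_r$, so
Lemma~\ref{lem:sampling} yields
\[
Q_{r+1}\le Q_r+\sum_{j=0}^{k-1}d^{j+1}\cdot\frac{\nu Q_r}{Nd^j}=\Big(1+\frac kR\Big)Q_r .
\]
As $Q_1\le n^2$ and $k\le\log n$, every $Q_r$ is at most $\exp(k)\,n^2<n^4<d^{4k}$. In particular
$q_{R+1}(e)<d^{4k}$, and therefore $\ex_R(e)\le48\cdot4k$.
\end{proof}

\begin{lemma}\label{lem:correct}
If $\rho_{\Phi_R}(e)\le(1+\eps)R$ for every edge of positive weight, then $T_R$ is a
$(1+\eps)$-approximate shortest path tree.
\end{lemma}
\begin{proof}
Each $T_r$ is computed in a graph that contains $T_{r-1}$, so $\phi_1\ge\dots\ge\phi_R$. Also,
$\Phi_R$ has equal values at the ends of each edge of weight zero. Summing along a shortest path of
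$G$ from $s$ to $v$, we get
\[
R\cdot\dist_{T_R}(s,v)\le\Phi_R(v)=\Phi_R(v)-\Phi_R(s)\le(1+\eps)R\cdot\dist_G(s,v).\qedhere
\]
\end{proof}

\subsection{A Streaming Implementation of Algorithm~\ref{alg:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Claim~\ref{clm:excess} and Lemma~\ref{lem:correct}, because
$192k\le\eps R$. Lemma~\ref{lem:graded} provides $H$, with $\nu=n$, in two passes. Between rounds
we keep only $H$, the latest tree, and $\Phi_r$. The importance of an arriving edge can be computed
from its weight and $\Phi_{r-1}$, so each round takes one pass. (We abort if the total importance
reaches $n^4$.) The space is $O(kdn\log n+N\log n)=O((k+R)\,dn\log n)$, as claimed, and every step
runs in polynomial time.
\end{proof}

\section{Space Independent of $\eps$}\label{sec:space}

We now prove part (ii) of Result~\ref{res:upper}.

\begin{theorem}\label{thm:space}
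Suppose that $W\le\poly(n)$. For every integer $1\le k\le\log n$ and every $\eps>0$, there is a
deterministic algorithm for insertion-only streams that outputs a $(1+\eps)$-approximate shortest
path tree rooted at $s$, using
\[
\Ot(n^{1+1/k})\ \text{space}\qquad\text{and}\qquad3\lceil540k/\eps\rceil+2\ \text{passes}.
\]
\end{theorem}

Let $H$ be the graded spanner of Lemma~\ref{lem:graded}, and let $b:=d^{1/108}$. Replace each edge
of positive weight by two opposite \textbf{arcs}. To store an arc is to store its edge. For an arc
$a=(u,v)$ and a potential $\phi$, define
\[
y_\phi(a):=\phi(v)-\phi(u)-w(a)\qquad\text{and}\qquad x_\phi(a):=y_\phi(a)/w(a).
\]
A positive value is a violation and a negative value is slack. The next lemma bounds the
violations of $\phi$ in terms of how far $\phi$ and a reference potential $\psi$ are from being
tight.

\begin{lemma}[Local Sampling Lemma]\label{lem:local}
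Let $q$ be positive integer importances on the arcs, of total $\poly(n)$ and computable from
memory. Let $\psi$ be a stored potential and let $1/\polylog(n)\le\delta\le1$. In three passes and
$\Ot(dn)$ space, one can deterministically compute a set $F\subseteq E$ such that every potential
$\phi$ that respects $H\cup F$ satisfies
\[
\sum_aq(a)\,x_\phi(a)^+\,b^{x_\phi(a)}\le\delta\sum_aq(a)\big(|x_\phi(a)|+|x_\psi(a)|\big).
\]
\end{lemma}

We first deduce Theorem~\ref{thm:space} from this lemma, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:space}}

\begin{algo}\label{alg:space}
Let $R:=\lceil540k/\eps\rceil$, $\Lambda:=12k+1$, $\delta:=1/(16\Lambda\ln n)$, and $\phi_0:=0$.
Run Algorithm~\ref{alg:main} with this value of $R$, replacing steps (a) and (b) by the following.
\begin{enumerate}[label=(\alph*)]
\item For each arc $a=(u,v)$, let $q_r(a):=b^{X_{r-1}(a)}$, where
$X_i(a):=(\Phi_i(v)-\Phi_i(u))/w(a)-i$. Let $\hat q_r(a)$ be the least power of two that is at
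least $\max\{1,q_r(a)\}$.
\item Obtain $F_r$ from Lemma~\ref{lem:local} with importances $\hat q_r$ and $\psi=\phi_{r-1}$.
\end{enumerate}
\end{algo}

Since $\log q_r(a)$ is an explicit rational number, $\hat q_r(a)$ can be computed exactly. Write
$x_r:=x_{\phi_r}$ and $Q_r:=\sum_aq_r(a)$. Then $q_{r+1}=q_rb^{x_r}$ and $|x_r|\le\Lambda$.

\begin{claim}\label{clm:potential}
For all $0\le r\le R$, we have $Q_{r+1}\le(r+1)n^2$.
\end{claim}
\begin{proof}
We use induction on $r$. There are at most $n^2$ arcs, so $Q_1\le n^2$. By the induction
hypothesis, the importances in rounds $1,\dots,r$ have polynomial total, so Lemma~\ref{lem:local}
applies in these rounds. For $i\in[r]$, let
\[
P_i:=\sum_aq_i(a)\,x_i(a)^+\,b^{x_i(a)}\qquad\text{and}\qquad D_i:=\sum_aq_i(a)\,x_i(a)^- .
\]
Both $\sum_aq_i(a)|x_i(a)|$ and $\sum_aq_{i+1}(a)|x_i(a)|$ are at most $P_i+D_i$. Put $P_0:=0$ and
$D_0:=n^2$, so that the second bound also holds for $i=0$. As $q_i\le\hat q_i\le2q_i+2$,
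Lemma~\ref{lem:local} gives
\[
P_i\le2\delta\,(P_i+D_i+P_{i-1}+D_{i-1})+4\delta\Lambda n^2 .
\]
Let $P$ and $D$ be the sums of $P_i$ and $D_i$ over $i\in[r]$. Summing gives
$P\le4\delta(P+D)+6\delta\Lambda n^2r$. Since $4\delta\le1/2$, it follows that
$P\le8\delta D+12\delta\Lambda n^2r$. By the choice of $\delta$,
\begin{equation}\label{eq:PD}
P\ln n\le\frac{D}{2\Lambda}+n^2r .
\end{equation}
For $x\ge0$ we have $b^x-1\le xb^x\ln b\le xb^x\ln n$. For $-\Lambda\le x\le0$, convexity and
$b^\Lambda\ge n^{1/9}\ge2$ give $b^x-1\le-|x|/(2\Lambda)$. Hence
$Q_{r+1}-Q_1\le P\ln n-D/(2\Lambda)$, which is at most $n^2r$ by~\eqref{eq:PD}.
\end{proof}

As $R\le n^2$, the claim gives $b^{X_R(a)}\le n^5<d^{5k}=b^{540k}$ for every arc $a$. Applying this
to both arcs of an edge $e$ shows that $\rho_{\Phi_R}(e)\le R+540k\le(1+\eps)R$.
Lemma~\ref{lem:correct} now shows that the output is correct. Each round takes three passes and
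$\Ot(dn)$ space, and this space is reused. This proves Theorem~\ref{thm:space}.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

We begin by grouping the arcs into expanding pieces, using the usual recursion on sparse cuts
(see, e.g.,~\cite{KVV04}).

\begin{lemma}\label{lem:classes}
Consider a set of arcs with positive integer importances $q$ of total $Q\le\poly(n)$. After one
deterministic pass with $\Ot(n)$ space, we can assign to each arc a \textbf{class} $\Delta$,
computable from memory and taking one of $O(\log n)$ positive values, such that:
\begin{enumerate}[label=(\roman*)]
\item the arcs of class $\Delta$ have total importance at most $2\Delta n\log n$;
\item for every potential difference $z=\phi-\psi$ and every $\Delta$, there is
$z':V\to\mathbb Z$ with $|z'|\le4nW$ such that $z'(v)-z'(u)=z(v)-z(u)$ for all arcs $(u,v)$ of
class $\Delta$, and
\[
\Delta\sum_{v\in V}|z'(v)|\le2\sum_{a=(u,v)}q(a)\,|z(v)-z(u)| ,
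\]
where the last sum is over the arcs of all classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Ignore directions and compute $K$ by Proposition~\ref{prop:sparsifier}. For a power of two
$\Delta$, possibly less than one, build a partition $\cP_\Delta$ as follows. Start from $\{V\}$.
While some part $X$ has a non-empty subset $U$ with $|U|\le|X|/2$ and
$K(U,X\setminus U)<\Delta|U|$, split $X$ into $U$ and $X\setminus U$.

Each vertex is on the side $U$ at most $\log n$ times, so the $K$-weight between parts is less than
$\Delta n\log n$. This weight equals $\frac12\sum_XK(\partial X)\ge\frac12\sum_Xq(\partial X)$.
Hence the arcs between parts also have importance less than $\Delta n\log n$. In particular, no arc
is separated when $\Delta\le1/(n\log n)$. When $\Delta>2Q$, all parts are singletons. Define the
class of an arc as the largest $\Delta$ for which $\cP_\Delta$ does not separate its ends. Only
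$O(\log n)$ values occur. Arcs of class $\Delta$ are separated by $\cP_{2\Delta}$, which proves (i).

For (ii), obtain $z'$ by subtracting from $z$, on each part $X$ of $\cP_\Delta$, a median value of
$z$ on $X$. For $\theta\ge0$, each of the sets $\{v\in X:z'(v)>\theta\}$ and
$\{v\in X:z'(v)<-\theta\}$ has size at most $|X|/2$. So each such set $U$ satisfies
$\Delta|U|\le K(U,X\setminus U)$. Integrating over $\theta$ and summing over $X$ gives
\[
\Delta\sum_v|z'(v)|\le\sum_{uv}K(uv)\,|z(u)-z(v)|\le2\sum_{a=(u,v)}q(a)\,|z(v)-z(u)| .
\]
The last step follows by integrating $K(\partial U)\le2q(\partial U)$ over the threshold cuts of
$z$.
\end{proof}

It suffices to prove Lemma~\ref{lem:local} for the arcs of one scale $\omega$. The $O(\log n)$
scales can be handled in parallel and their inequalities added. From now on all arcs have scale
$\omega$. Let
\[
S:=\sum_aq(a)\big(|y_\phi(a)|+|y_\psi(a)|\big).
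\]
Call a pair $(t,j)$ \textbf{admissible} if either $j=0$ and $t$ is a power of two in
$[1/8,\omega]$, or $t=\omega$ and $1\le j<k$. There are $O(\log n)$ admissible pairs.

\begin{claim}\label{clm:tail}
Let $(t,j)$ be admissible and $N\ge n$. In three passes and $\Ot(N+dn)$ space, one can
deterministically compute $F$ such that every potential $\phi$ that respects $H\cup F$ satisfies
\[
q\big(\{a:y_\phi(a)>(48j+6)t\}\big)\le O(n\log^2n)\cdot\frac{S}{N\,t\,d^j}.
\]
\end{claim}
\begin{proof}
Call an arc \emph{bad} if $y_\phi(a)>(48j+6)t$. Call it \emph{loose} if $|y_\psi(a)|>t$, and
\emph{tight} otherwise. The algorithm can tell loose arcs from tight ones, since it knows $\psi$.

\medskip\noindent\textbf{Loose arcs.}
These have total importance at most $S/t$. Give each edge the total importance of its loose arcs,
and add to $F$ an $N$-net for the families of Lemma~\ref{lem:sampling}, computed by
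Lemma~\ref{lem:net}(ii). The edge of a bad arc has slope greater than $1+48j$, because either
$j=0$ or $t=\omega\ge w(a)$. So the bad loose arcs have importance at most $nS/(Ntd^j)$.

\medskip\noindent\textbf{Tight arcs: the construction.}
In the first pass, compute the classes of Lemma~\ref{lem:classes}. We treat the classes in
parallel. Let $\Gamma$ be the set of tight arcs of class $\Delta$.

In the second pass, apply Lemma~\ref{lem:greedy} to the edges of $\Gamma$, regarded as unweighted,
and add the resulting graph $J'$ to $F$. Below, ``large'' and ``hops'' refer to $J'$. Choose a
maximal set $C$ of $j$-large vertices whose balls of radius $j$ are pairwise disjoint. Every
$j$-large vertex $v$ has a center $c(v)\in C$ within $2j$ hops. For $j=0$, this means that $C=V$
and $c(v)=v$. For $\xi:C\to\mathbb Z$ with $|\xi|\le4nW$, define
\[
B(\xi):=\big\{(u,v)\in\Gamma:\ u,v\text{ are $j$-large and }\xi(c(v))-\xi(c(u))>(18j+3)t\big\}.
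\]
Let $\cB_\ell$ consist of the sets $B(\xi)$ with $|\supp\xi|=\ell$. Since $W\le\poly(n)$, we have
$|\cB_\ell|\le n^{O(\ell)}$. In the third pass, compute an $N$-net of $\Gamma$ for these families
by Lemma~\ref{lem:net}(ii), and add it to $F$.

\medskip\noindent\textbf{Tight arcs: the analysis.}
Let $z:=\phi-\psi$, and take $z'$ from Lemma~\ref{lem:classes}. For every arc $a=(u,v)$ we have
$z(v)-z(u)=y_\phi(a)-y_\psi(a)$. Therefore
\begin{equation}\label{eq:l1}
\sum_v|z'(v)|\le2S/\Delta,\qquad\text{and}\qquad
\big|z'(v)-z'(u)-y_\phi(a)\big|\le t\ \text{ for }a=(u,v)\in\Gamma .
\end{equation}
Suppose that $j\ge1$, so that $t=\omega$. Each edge of $J'$ is respected by $\phi$ and carries an
arc $a\in\Gamma$, which then has $|y_\phi(a)|\le2\omega$. By~\eqref{eq:l1}, $z'$ changes by at most
$3t$ per hop. For $j=0$ we will take no hops.

For $c\in C$, put $\xi(c):=z'(c)$ if $|z'(c)|>(3j+1)t$, and $\xi(c):=0$ otherwise. If $\xi(c)\ne0$,
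then $|z'|>t$ on the whole ball of radius $j$ around $c$. These balls are disjoint and each has at
least $d^j$ vertices. So
\begin{equation}\label{eq:support}
|\supp\xi|\le\frac{2S}{\Delta\,t\,d^j}.
\end{equation}
Every $j$-large vertex $v$ satisfies $|z'(v)-\xi(c(v))|\le6jt+(3j+1)t$. Together
with~\eqref{eq:l1}, this shows that for every arc $a=(u,v)\in\Gamma$ with $j$-large ends,
\begin{equation}\label{eq:approx}
\big|y_\phi(a)-\big(\xi(c(v))-\xi(c(u))\big)\big|\le(18j+3)t .
\end{equation}

By~\eqref{eq:approx}, every arc of $B(\xi)$ has $y_\phi(a)>0$, so $B(\xi)$ is disjoint from the
net. Next, every bad arc of $\Gamma$ has $j$-large ends. Indeed, otherwise $j\ge1$ and its ends are
within $2j-1$ hops, which gives $y_\phi(a)\le(2j-1)\omega$. So by~\eqref{eq:approx} again, every
bad arc of $\Gamma$ lies in $B(\xi)$.

If $\xi=0$, then $B(\xi)$ is empty. Otherwise the net property, \eqref{eq:support}, and
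Lemma~\ref{lem:classes}(i) give
\[
q(B(\xi))\le\frac{|\supp\xi|\cdot q(\Gamma)}{N}\le4n\log n\cdot\frac{S}{N\,t\,d^j}.
\]
Summing over the $O(\log n)$ classes proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Apply Claim~\ref{clm:tail} to all admissible pairs in parallel, and let $F$ be the union of the
outputs. A positive value $y=y_\phi(a)$ is an integer between $1$ and $12k\omega$, and
$x=x_\phi(a)$ is at most $2y/\omega$. So one of the following holds.
\begin{itemize}
\item $6t<y\le12t$ for a power of two $t\in[1/8,\omega/2]$. Then $x\le12$, and $yb^x\le12td$.
\item $(48j+6)\omega<y\le(48j+54)\omega$ for some $0\le j<k$. Then $x\le108(j+1)$, and
$yb^x\le54k\omega\,d^{j+1}$.
\end{itemize}
Multiplying by the bounds of Claim~\ref{clm:tail} and summing, we obtain
\[
\sum_aq(a)\,y_\phi(a)^+\,b^{x_\phi(a)}\le O(\log n+k^2)\cdot O(n\log^2n)\cdot\frac{dS}{N}
=O\Big(\frac{dn\log^4n}{N}\Big)\cdot S .
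\]
Finally, $x_\phi^+\le2y_\phi^+/\omega$ and $S\le\omega\sum_aq(a)(|x_\phi(a)|+|x_\psi(a)|)$. So a
suitable $N=\Theta(\delta^{-1}dn\log^4n)=\Ot(dn)$ gives the lemma.
\end{proof}

\section{Matching the Lower Bound}

The lower bound in Result~\ref{res:tight} is the following theorem of Assadi, Hoppenworth, and
Sundaresan.

\begin{proposition}[{\cite[Theorem 2]{AHS25}}]\label{prop:lb}
There is a constant $c_0>0$ such that the following holds for all $\alpha\ge1$ and all integers
$1\le p\le c_0\log(n)/\alpha$. Any algorithm that makes fewer than $p$ passes and, with probability
at least $2/3$, $\alpha$-approximates the distance between two given vertices of an unweighted
graph uses $\Omega\big(p^{-7}n^{1+1/(4\alpha(p+2))}\big)$ bits of space.
\end{proposition}

\begin{proof}[Proof of Result~\ref{res:tight}]
For the upper bound, apply Theorem~\ref{thm:main} or Theorem~\ref{thm:space} with
$\eps=\alpha-1=\Omega(\alpha)$.

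For the lower bound, note that $\log n\le n^{1/k}$. So an algorithm with $\Ot(n^{1+1/k})$ space on
unweighted graphs uses at most $n^{1+c/k}$ bits for some constant $c$. Let
$p:=\lfloor\gamma k/\alpha\rfloor$ for a small constant $\gamma>0$. If $p=0$, there is nothing to
prove. Otherwise $4\alpha(p+2)\le12\gamma k$ and $p^7\le n^{7/k}$. By Proposition~\ref{prop:lb}, an
algorithm with fewer than $p$ passes needs $\Omega\big(n^{1+(1/(12\gamma)-7)/k}\big)$ bits. This
exceeds $n^{1+c/k}$ when $\gamma$ is small enough.
\end{proof}

\appendix

\section{Further Extensions of Theorem~\ref{thm:main}}\label{app:ext}

\subsection{Deterministic Nets: Proof of Lemma~\ref{lem:net}(ii)}\label{app:det}

We use merge-and-reduce, as is done for geometric range spaces in~\cite{BCEG07}. Discard items of
importance zero, and round the other importances up to powers of two. This at most doubles $Q$, so
it suffices to treat the rounded importances with $2N$ in place of $N$. Fix $L=O(\log n)$ with
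$Q<2^L$. Let $\eta:=1/(2L)$ and $\tau_\ell:=(C+1)\ell L\ln n$.

Keep buffers $0,\dots,L-1$, where an item in buffer $i$ has mass $2^i$. An arriving item of
importance $2^i$ enters buffer $i$. When buffer $i$ holds a set $X$ of $2M$ items, empty it and
move to buffer $i+1$ a subset $Y$ of $M$ items such that
\begin{equation}\label{eq:halve}
|Y\cap B|\ge(1-\eta)\,|X\cap B|/2-\tau_\ell\qquad\text{for all $\ell$ and all }B\in\cB_\ell .
\end{equation}
To see that $Y$ exists, pair up the items of $X$ and pick one from each pair at random. With
$\mu=|X\cap B|/2>0$, the Chernoff bound shows that~\eqref{eq:halve} fails for $B$ with probability
at most
\[
\exp\big(-(\eta\mu+\tau_\ell)^2/(2\mu)\big)\le\exp(-2\eta\tau_\ell)=n^{-(C+1)\ell}.
\]
These probabilities sum to less than one. We find $Y$ by exhaustive search. The output $F$ is the
final content of the buffers.

Mass is conserved and only moves upwards. So nothing reaches level $L$, and buffer $i$ is halved at
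most $Q/(2^{i+1}M)$ times. Suppose that $B\in\cB_\ell$ is disjoint from $F$. Let $Z_i$ be the total
mass of the items of $B$ that ever enter buffer $i$, and let $I_i$ be the part that comes directly
from the stream. Each such item takes part in a halving of buffer $i$. Summing~\eqref{eq:halve} over
these halvings gives
\[
Z_{i+1}\ge I_{i+1}+(1-\eta)Z_i-Q\tau_\ell/M .
\]
Since $Z_0=I_0$ and $Z_L=I_L=0$, it follows that
$0\ge(1-\eta)^Lq(B)-LQ\tau_\ell/M$. As $(1-\eta)^L\ge1/2$, we get
$q(B)=O(\ell Q\log^3(n)/M)$. So $M=\Theta(N\log^3n)$ suffices, and the space is
$O(LM)=O(N\log^4n)$.\qed

\medskip
Using this net in Algorithm~\ref{alg:main} makes Theorem~\ref{thm:main} deterministic for arbitrary
$W$. The price is a factor $O(\log^3n)$ in space and exponential local computation.

\subsection{Extending Theorem~\ref{thm:main} to Dynamic Streams}

In a dynamic stream, each update inserts or deletes an edge and specifies its weight. The input is
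the graph that remains at the end.

\begin{theorem}\label{thm:dynamic}
For $W\le\poly(n)$, $1\le k\le\log n$, and $\eps\in(0,1]$, a $(1+\eps)$-approximate shortest path
tree can be computed in a dynamic stream, with high probability, using $\Ot(n^{1+1/k}/\eps)$ space
and $O(k/\eps)$ passes.
\end{theorem}
\begin{proof}
We use $\ell_0$-samplers~\cite{JST11}. Such a sampler is a sketch of size $\polylog(n)$ that
returns a uniformly random surviving edge among those fed to it, or reports that there is none, up
to error $n^{-c}$. Only two steps of Algorithm~\ref{alg:main} need to change.

\medskip\noindent\textbf{Sampling.}
By Claim~\ref{clm:excess}, surviving edges have importances in $\{d^i:0\le i<4k\}$. For each of
these values, keep a counter and $\Theta(N\log n)$ samplers for the edges with that importance. To
draw a sample, choose a value in proportion to its total importance and consult an unused sampler
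for that value. This takes one pass.

\medskip\noindent\textbf{The graded spanner.}
We run the clustering of~\cite{BS07}, implemented with sketches as in~\cite{AGM12}. Let $A_0:=V$.
If $d^j\le n$, let $A_j$ contain each vertex of $A_{j-1}$ independently with probability $1/d$.
Otherwise let $A_j:=\emptyset$. With high probability, $|A_j|\le\nu/d^j$ for all $j$, where
$\nu=O(n\log n)$.

Process all scales in parallel with the same sets $A_j$, treating weight zero as an extra scale
$\omega=0$. Within a scale, every vertex starts out active and is its own center. In phase
$j=1,\dots,k$, each active vertex $v$ does the following, using the centers and active vertices
from the start of the phase.
\begin{itemize}
\item If its center is in $A_j$, it keeps that center.
\item Otherwise, if it has an active neighbor whose center is in $A_j$, it adds the edge to one
such neighbor to $H$ and adopts that center.
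\item Otherwise it retires. For each center of an active neighbor, it adds to $H$ an edge to one
neighbor with that center.
\end{itemize}
After phase $j$, each active vertex is joined to its center in $A_j$ by at most $j$ edges of $H$ of
this scale. Consider an edge $uv$, and let $i$ be the first phase in which one of its ends retires.
Then $u$ and $v$ are joined by at most $2i-1$ such edges, and for each $j<i$ both are within $j$
such edges of $A_j$. So Definition~\ref{def:graded} holds.

Each phase takes one pass. The second case needs one sampler per vertex. In the third case, with
high probability the active neighbors of $v$ have at most $D=O(d\log n)$ distinct centers. If
$d^j\le n$, this is because none of these centers was sampled into $A_j$. In the first phase with
$d^j>n$, it is because $|A_{j-1}|\le\nu/d^{j-1}$. Choose $O(D\log n)$ random sets of centers, each
containing every center with probability $1/D$. Give every vertex one sampler per set, for its
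edges to active vertices with centers in that set. A given set contains a given one of the at most
$D$ relevant centers, and no other, with probability $\Omega(1/D)$. So with high probability all
the required edges are recovered. The space is $\Ot(dn)$, and the total number of passes is $k+R$.
\end{proof}

\subsection{Extending to Transshipment}

In transshipment we are given polynomially bounded integer demands $\beta:V\to\mathbb Z$ that sum
to zero, and we seek an uncapacitated flow of minimum cost that routes them. By linear programming
duality, the optimum on a connected spanning subgraph equals the maximum of
$\langle\beta,\phi\rangle$ over the potentials $\phi$ that respect the subgraph. Moreover, some
optimal flow is supported on a forest.

In round $r$ of either algorithm, let $f_r$ be such a flow on $H\cup F_r\cup\supp f_{r-1}$, and let
$\phi_r$ be an optimal potential. Claims~\ref{clm:excess} and~\ref{clm:potential} use only that
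$\phi_r$ is a potential respecting $H\cup F_r$. So $\Phi_R/((1+\eps)R)$ is a feasible dual solution
for $G$. The costs of the flows $f_r$ do not increase with $r$, and hence
\[
\operatorname{cost}(f_R)\le\langle\beta,\Phi_R\rangle/R\le(1+\eps)\cdot\mathrm{OPT}.
\]
Thus Theorems~\ref{thm:main}, \ref{thm:space}, and~\ref{thm:dynamic} also hold for
$(1+\eps)$-approximate transshipment.

\end{document}
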